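\documentclass[12pt]{amsart}

\usepackage{amssymb,enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

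\begin{document}

\title[Phase transitions for center isometries]{Phase transitions for analytic potentials on accessible center isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the entropy of an invariant measure of an algebraic partially hyperbolic system in terms of its mean distance to an invariant homogeneous submanifold. As a consequence, some hyperbolic frame flows and some ergodic nilmanifold automorphisms have real-analytic potentials with any finite number, or a continuum, of ergodic equilibrium states. These potentials admit no continuous conformal family of measures on unstable leaves, which answers a question of Carrasco and Rodriguez Hertz in the negative. For the main examples we find the critical exponent in the entropy bound.
\end{abstract}

\maketitle

\section{Introduction}

We show that the classical theory of equilibrium states does not extend to accessible partially hyperbolic systems with isometric center, even when both the system and the potential are real-analytic. Our examples are frame flows and nilmanifold automorphisms. They all come from the following inequality, whose terms are defined in \S\ref{sec:defs}.

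\begin{thma}\label{thm:main}
Let $X=\Gamma\backslash G$ be a compact homogeneous space, and let $T\colon X\to X$, $Y\subset X$ and $\alpha>0$ be such that
\begin{enumerate}[label=\textbf{[A.\arabic*]}]
\item\label{A.1} $T$ is affine, and its linear part is diagonalizable with positive eigenvalues;
\item\label{A.2} $Y$ is a finite disjoint union of proper homogeneous invariant submanifolds;
\item\label{A.3} $\alpha$ is smaller than the transverse rank $\kappa(Y)$.
\end{enumerate}
Then there is $C>0$ such that every $T$-invariant probability measure $\mu$ satisfies
\begin{equation}\label{eqn:main}
h(\mu)\le h(Y)+C\int \dist(x,Y)^\alpha\,d\mu(x),
\end{equation}
where $h(Y)$ is the topological entropy of $T|_Y$.
\end{thma}

An orbit segment that stays near $Y$ has a constant \emph{offset} from $Y$ in the center direction. The integer $\kappa(Y)$ counts the directions in which the offset of an incoming orbit changes when we move that orbit along its unstable leaf, parallel to $Y$. It is the rank of a Lie bracket, and is easy to compute in examples. If $Y$ is the set of frames adapted to a totally geodesic $k$-dimensional submanifold of a hyperbolic manifold, then $\kappa(Y)=k-1$.

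No inequality like \eqref{eqn:main} holds for a proper closed invariant subset of a mixing Anosov diffeomorphism. There, making excursions from $Y$ with small frequency $\eps$ gains entropy of order $\eps|\log\eps|$, at a cost of order $\eps$. The proof of Theorem \ref{thm:main} rests on two observations.
\begin{itemize}
\item A visit of length $n$ to a neighborhood of $Y$ makes a bounded contribution to the Birkhoff sum of $\dist(\cdot,Y)^\alpha$ only if its offset is $O(n^{-1/\alpha})$.
\item Among the incoming orbits that stay for time $n$, the proportion with such a small offset is $O(n^{-\kappa/\alpha})$.
\end{itemize}
Condition \ref{A.3} makes these proportions summable, and this removes the logarithmic gain.

\subsection*{Non-uniqueness and conformal families}

Bowen proved that every H\"older potential for a mixing Anosov diffeomorphism has a unique equilibrium state \cite{Bo74}. Spatzier and Visscher \cite{SV} obtained uniqueness for frame flows in negative curvature (in odd dimension other than $7$) and for automorphisms of the Heisenberg manifold, assuming that the potential is constant on fibers. Climenhaga, Pesin and Zelerowicz \cite{CPZ} treat a wider class of systems, for potentials that have the Bowen property along center-stable leaves. Carrasco and Rodriguez Hertz \cite{CRH} treat center isometries with minimal strong foliations, for potentials that are constant on center leaves and for the geometric potential.

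The constructions in \cite{CPZ,CRH} use a family of conformal measures on unstable leaves. Carrasco and Rodriguez Hertz give a center isometry and a smooth potential for which no continuous family of this kind exists \cite[Theorem D]{CRH}. Their example is not accessible. In the introduction of \cite{CRH} they ask whether, for a H\"older potential that need not be constant on center leaves, a continuous family exists when the strong foliations are minimal and the map is accessible. We show that the answer is no, and that uniqueness of the equilibrium state fails as well.

\begin{thma}\label{thm:examples}
Let $T\colon X\to X$ be one of the following:
\begin{enumerate}
\item the time-one map of the frame flow of a closed oriented hyperbolic manifold of dimension $d\ge5$ that contains a closed immersed totally geodesic hypersurface;
\item the ergodic automorphism of an $11$-dimensional nilmanifold described in \S\ref{sec:nil}.
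\end{enumerate}
Then $T$ is a mixing, accessible center isometry with minimal strong foliations. For every $m\ge1$ there is a real-analytic $\ph\colon X\to\RR$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{B.a} $\ph$ has exactly $m$ ergodic equilibrium states, and they have positive entropy;
\item\label{B.b} the function $s\mapsto P(s\ph)$ is constant on $[1,\infty)$ but not on $[0,\infty)$, and so is not real-analytic;
\item\label{B.c} there is no continuous conformal family for $\ph$.
\end{enumerate}
In the first case, \ref{B.a} also holds for the flow.
\end{thma}

Manifolds as in (1) exist in every dimension. Taking $d=5$, we see that the hypothesis of constancy on fibers cannot be dropped from the theorem of Spatzier and Visscher. In dimensions $3$ and $4$ we get the same conclusions with H\"older potentials. We also obtain analytic potentials with uncountably many ergodic equilibrium states, and analytic time changes of frame flows with many measures of maximal entropy (Theorem \ref{thm:further}).

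\subsection*{The critical exponent}

In both cases of Theorem \ref{thm:examples}, the transverse rank is equal to the number of center directions transverse to $Y$. In this situation Condition \ref{A.3} is necessary.

\begin{thma}\label{thm:sharp}
Suppose that $T$ satisfies \ref{A.1} and is mixing. Let $Y$ be a proper homogeneous invariant submanifold with $\kappa(Y)=\dim(\fg^0/\fh^0)\ge1$. If $\alpha\ge\kappa(Y)$, then
\[
P(-t\dist(\cdot,Y)^\alpha)>h(Y)\quad\text{for every }t>0.
\]
Hence \eqref{eqn:main} holds for some $C$ if and only if $\alpha<\kappa(Y)$.
\end{thma}

\subsection*{Comparison with earlier work}

Non-uniqueness and phase transitions in partially hyperbolic dynamics are known in examples with non-zero center exponents; see \cite{RRTU} and \cite{DGR}. In our examples all center exponents vanish, and the measure of maximal entropy is unique.

Producing a phase transition from a convergent renewal series is an idea of Hofbauer \cite{Ho}, who used potentials on the full shift that are not H\"older continuous. Climenhaga and Cyr \cite{CC} showed that a logarithmic cost for gluing words is the threshold at which a H\"older potential on a subshift can freeze on a fixed point. The factor $n^{-\kappa/\alpha}$ above plays the part of this cost. Here it is paid in entropy, and it comes from transversality.

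Two of our tools are familiar in homogeneous dynamics. We linearize the dynamics near a closed orbit, in the spirit of Dani and Margulis \cite{DM}. We also count Bowen balls according to their visits to a distinguished region, as in the study of entropy in the cusp \cite{EKP}. To the best of our knowledge, the inequality \eqref{eqn:main} and its consequences are new.

Our method needs an invariant submanifold with positive transverse rank. It gives no information on toral automorphisms, for which the transverse rank is always $0$, or on hyperbolic manifolds with no closed totally geodesic submanifolds of dimension between $2$ and $d-1$.

\subsection*{Layout of the paper}

Definitions are collected in \S\ref{sec:defs}. In \S\ref{sec:consequences} we derive the consequences of Theorem \ref{thm:main} for equilibrium states and conformal families. The main estimates are in \S\ref{sec:pfs}, which contains the proofs of Theorems \ref{thm:main} and \ref{thm:sharp}. In \S\ref{sec:apps} we compute the transverse rank in our examples and prove Theorem \ref{thm:examples}. Routine lemmas are proved in \S\ref{sec:lemmas}.

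\section{Definitions}\label{sec:defs}

\subsection{Pressure and equilibrium states}

Let $T$ be a homeomorphism of a compact metric space, and let $\ph$ be continuous. We write $S_n\ph=\sum_{j=0}^{n-1}\ph\circ T^j$, and $P(\ph)$ for the topological pressure, defined using $(n,\eps)$-separated sets. By the variational principle \cite[Theorem 9.10]{Wa},
\[
P(\ph)=\sup_\mu\Big(h(\mu)+\int\ph\,d\mu\Big),
\]
where $\mu$ ranges over the invariant Borel probability measures. A measure attaining the supremum is an \emph{equilibrium state}. When $\ph=0$ it is a \emph{measure of maximal entropy} (MME). For a flow we use flow-invariant measures and the entropy of the time-one map.

\subsection{Affine maps}

Let $G$ be a connected Lie group with Lie algebra $\fg$, let $\Gamma$ be a cocompact lattice, and let $X=\Gamma\backslash G$. The group $G$ acts on the right and preserves a probability measure $\vol$. A diffeomorphism $T$ of $X$ is \emph{affine} if there is an automorphism $\tau$ of $G$ with
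\[
T(xg)=T(x)\tau(g)\qquad(x\in X,\ g\in G).
\]
Its \emph{linear part} is the derivative $L\colon\fg\to\fg$ of $\tau$. An affine map preserves $\vol$, and `mixing' always refers to this measure.

Assume \ref{A.1}. Write $\fg=\fg^-\oplus\fg^0\oplus\fg^+$ for the sums of the eigenspaces of $L$ with eigenvalue $<1$, $=1$ and $>1$, and $\xi=\xi^-+\xi^0+\xi^+$ for the components of a vector. We use the same superscripts for $L$-invariant subspaces. Choose an inner product on $\fg$ for which the eigenspaces are orthogonal. It gives a left-invariant metric on $G$, and hence a metric on $X$, with $\dist(x,x\exp\xi)\le|\xi|$. Fix $1<\lambda\le\Lambda$ such that
\[
\|L|_{\fg^-}\|,\ \|L^{-1}|_{\fg^+}\|\le\lambda^{-1},\qquad \|L\|,\ \|L^{-1}\|\le\Lambda.
\]
The topological entropy of $T$ and the entropy of $\vol$ are both equal to $h(X):=\log\det L|_{\fg^+}$; see \cite{Bo71}.

The unstable leaves of $T$ are the orbits of the nilpotent group $U=\exp\fg^+$. This group acts freely: if $xu=x$, then $\tau^{-n}(u)$ fixes $T^{-n}x$ and tends to the identity, so $u=e$. Let $\vol_U$ be a Haar measure on $U$, so that $\vol_U(\tau^{-n}A)=e^{-nh(X)}\vol_U(A)$. Put
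\[
B(s)=\{\exp\xi\mid \xi\in\fg^+,\ |\xi|<s\}.
\]
Then $B(s)^{-1}=B(s)$ and $\tau^{-1}B(s)\subset B(s/\lambda)$. For small $s$ we also have $B(s)B(s)\subset B(3s)$.

The next two lemmas are standard. The second is the thickening argument of Margulis \cite{Ma}.

\begin{lemma}\label{lem:pressure}
For every continuous $\ph$,
\[
P(\ph)\le h(X)+\varlimsup_{N\to\infty}\frac1N\log\int e^{S_N\ph}\,d\vol.
\]
\end{lemma}

\begin{lemma}\label{lem:dense}
Suppose that $T$ is mixing. Given a non-empty open $O\subset X$ and $s>0$, for all large $k$ the set $T^k(xB(s))$ meets $O$ for every $x\in X$. In particular, all stable and unstable leaves are dense.
\end{lemma}

\subsection{Homogeneous submanifolds and transverse rank}

A \emph{homogeneous invariant submanifold} is a compact orbit $Y=yH$ of a closed connected subgroup $H\subset G$ such that $\tau(H)=H$ and $T(Y)=Y$. Write $\fh$ for the Lie algebra of $H$. We call $Y$ \emph{proper} if $\fh^-\ne\fg^-$ and $\fh^+\ne\fg^+$. The restriction $T|_Y$ is affine, so its topological entropy is $h(Y)=\log\det L|_{\fh^+}$, and the Haar measure of $Y$ is an MME for it. If $Y$ is proper then $h(Y)<h(X)$.

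\begin{definition}
For $v\in\fg^-$, define $\beta_v\colon\fh^+\to\fg^0/\fh^0$ by $\beta_v(w)=[v,w]^0+\fh^0$. The \emph{transverse rank} of a proper $Y$ is
\[
\kappa(Y)=\min\{\rank\beta_v\mid v\in\fg^-\setminus\fh^-\}.
\]
\end{definition}

Note that $\beta_v$ depends only on $v$ modulo $\fh^-$. For a disjoint union $Y=Y_1\cup\dots\cup Y_m$ as in \ref{A.2}, the subgroups $H_i$ may be different. In this case $h(Y)=\max_ih(Y_i)$, and we put $\kappa(Y)=\min_i\kappa(Y_i)$.

If $g=\exp w$ with $w\in\fg^0$, then $\tau(g)=g$, so right translation by $g$ commutes with $T$, and $\Ad(g)$ commutes with $L$. Thus, for a single orbit $Y$, the set $Yg$ is again a homogeneous invariant submanifold, with the same entropy and transverse rank. We call it a \emph{translate} of $Y$.

\subsection{Center isometries and conformal families}

A partially hyperbolic diffeomorphism is a \emph{center isometry} if its derivative is isometric on the center bundle. It is \emph{accessible} if any two points can be joined by a finite chain of stable and unstable leaves. A map satisfying \ref{A.1} with $\fg^\pm\ne0$ is a center isometry, since $L$ is the identity on $\fg^0$. It is accessible if $\fg^-$ and $\fg^+$ generate the Lie algebra $\fg$, because then $\exp\fg^-$ and $\exp\fg^+$ generate $G$.

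\begin{definition}
A \emph{conformal family} for $\ph$ assigns to each unstable leaf $xU$ a Radon measure $\mu_x$, depending only on the leaf and positive on its non-empty open subsets, such that
\begin{equation}\label{eqn:conformal}
\mu_{Tx}(TA)=\int_Ae^{P(\ph)-\ph}\,d\mu_x\qquad\text{for all Borel }A\subset xU.
\end{equation}
Identify $xU$ with $U$ by $u\mapsto xu$. The family is \emph{continuous} if $x\mapsto\int\chi\,d\mu_x$ is continuous for every $\chi\in C_c(U)$.
\end{definition}

These are the properties of the family $\mu^u$ in items 2 and 3 of \cite[Theorem A]{CRH}. The only consequence of continuity that we use is
\begin{equation}\label{eqn:lower}
\inf_{x\in X}\mu_x(xB(s))>0\quad\text{for every }s>0,
\end{equation}
which follows from positivity and the compactness of $X$.

\section{Consequences of Theorem \ref{thm:main}}\label{sec:consequences}

\subsection{Freezing}

\begin{proposition}\label{prop:freeze}
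Assume \ref{A.1}--\ref{A.3}, let $C$ be as in \eqref{eqn:main}, and let $t>C$. Suppose that $\ph$ is continuous, that $\ph=0$ on $Y$, and that $\ph\le-t\dist(\cdot,Y)^\alpha$. Then $P(\ph)=h(Y)$, and the equilibrium states of $\ph$ are exactly the MMEs of $T|_Y$.
\end{proposition}

\begin{proof}
By \eqref{eqn:main}, $h(\mu)+\int\ph\,d\mu\le h(Y)-(t-C)\int\dist(\cdot,Y)^\alpha\,d\mu$. So the left side is at most $h(Y)$, with equality if and only if $\mu(Y)=1$ and $h(\mu)=h(Y)$. The Haar measure of a component of largest entropy gives equality.
\end{proof}

To obtain analytic potentials we use the following fact.

\begin{lemma}\label{lem:analytic}
If $Y$ satisfies \ref{A.2}, there is a real-analytic $\psi\colon X\to[0,\infty)$ such that $\psi^{1/2}$ is Lipschitz and $c^{-1}\dist(\cdot,Y)^2\le\psi\le c\dist(\cdot,Y)^2$ for some $c\ge1$.
\end{lemma}

\subsection{Conformal families}

The next result, proved in \S\ref{sec:conformal}, says that freezing is an obstruction to conformal families.

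\begin{proposition}\label{prop:conformal}
Assume \ref{A.1}, and let $Y$ be a proper homogeneous invariant submanifold. Suppose that $\ph$ is continuous, that $P(\ph)=h(Y)$, and that $\ph\ge-t\dist(\cdot,Y)^\alpha$ for some $t,\alpha>0$. Then no conformal family for $\ph$ satisfies \eqref{eqn:lower}. In particular, none is continuous.
\end{proposition}

\begin{theorem}\label{thm:general}
Assume \ref{A.1}. Let $Y_0$ be a proper homogeneous invariant submanifold, let $0<\alpha<\kappa(Y_0)$, and let $m\ge1$. Then there is a disjoint union $Y$ of $m$ translates of $Y_0$ with the following property. If $\psi$ is given by Lemma \ref{lem:analytic} and $t$ is large, then the equilibrium states of $\ph=-t\psi^{\alpha/2}$ are the MMEs of $T|_Y$, and conclusions \ref{B.b} and \ref{B.c} of Theorem \ref{thm:examples} hold. The potential $\ph$ is H\"older continuous, and it is real-analytic if $\alpha=2$.
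\end{theorem}

\begin{proof}
Since $\kappa(Y_0)\ge1$, there is a non-zero $w\in\fg^0$ orthogonal to $\fh$. For small $\eps>0$, the translates $Y_0\exp(j\eps w)$ with $0\le j<m$ are pairwise disjoint, because \eqref{eqn:tube} below is injective. Let $Y$ be their union. For large $t$, Proposition \ref{prop:freeze} applies to $s\ph$ for all $s\ge1$. This identifies the equilibrium states and gives $P(s\ph)=h(Y_0)<h(X)=P(0)$, which is \ref{B.b}. Since $\dist(\cdot,Y)\le\dist(\cdot,Y_0)$, Proposition \ref{prop:conformal} applied to $Y_0$ gives \ref{B.c}.
\end{proof}

\subsection{Further results for the examples}

The following complements to Theorem \ref{thm:examples} are proved in \S\ref{sec:apps}. Here $M$ is a closed oriented hyperbolic $d$-manifold, and submanifolds of $M$ are closed and immersed.

\begin{theorem}\label{thm:further}\leavevmode
\begin{enumerate}
\item\label{F.1} Suppose that $M$ contains a totally geodesic submanifold of dimension $k$, where $2\le k<d$. For every $m\ge1$, the time-one map of the frame flow has a H\"older potential with at least $m$ ergodic equilibrium states that satisfies \ref{B.b} and \ref{B.c}. There are exactly $m$ if $k=d-1$, and the potential can be taken real-analytic if $k\ge4$.
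\item\label{F.2} For every $d\ge6$ there is an $M$ whose frame flow has a real-analytic potential with uncountably many ergodic equilibrium states. There is also such a potential for an ergodic automorphism of a $14$-dimensional nilmanifold.
\item\label{F.3} If $d\ge5$ and $M$ contains a totally geodesic hypersurface, then for every $m\ge1$ the frame flow has a real-analytic time change with exactly $m$ ergodic MMEs.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:pfs}

Throughout this section we assume \ref{A.1} and \ref{A.2}, and write $\kappa=\kappa(Y)$ and $f=\dist(\cdot,Y)^\alpha$. The letters $C,c$ denote positive constants that may change from line to line. They may depend on $T,Y,\alpha$ and on the radii $r,\rho$ chosen below, but never on $t$, on a point of $X$, or on the length of an orbit segment.

\subsection{Coordinates near $Y$}\label{sec:coords}

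Let $\fq_i$ be the orthogonal complement of $\fh_i$ in $\fg$. It is $L$-invariant because $L$ is self-adjoint. We use the norm $\|v\|=\max(|v^-|,|v^0|,|v^+|)$. By compactness and the inverse function theorem, there is $r_0>0$ such that the maps
\begin{equation}\label{eqn:tube}
Y_i\times\{v\in\fq_i\mid\|v\|<r_0\}\to X,\qquad(y,v)\mapsto y\exp v,
\end{equation}
are diffeomorphisms onto pairwise disjoint open sets. For $z=y\exp v$ in one of these sets, write $v(z)=v$, with components $v^-(z),v^0(z),v^+(z)$. We call $v^0(z)$ the \emph{offset} of $z$. Since $T(y\exp v)=T(y)\exp(Lv)$, we have
\begin{equation}\label{eqn:linear}
v(T^{\pm1}z)=L^{\pm1}v(z)\quad\text{whenever }\|v(z)\|<r_0/\Lambda,
\end{equation}
and $T^{\pm1}z$ lies near the same component $Y_i$ as $z$.

Say that a smooth map $\Phi$ from an open subset of $X$ to a vector space is a \emph{$U$-submersion at $z$} if $u\mapsto\Phi(zu)$ is a submersion at the identity of $U$. This is an open condition on $z$. The following lemma is where the transverse rank enters.

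\begin{lemma}\label{lem:transverse}
There is $0<r_1<r_0$ such that the following hold for $z=y\exp v$ with $y\in Y_i$, $v\in\fq_i$ and $\|v\|\le r_1$.
\begin{enumerate}
\item\label{T.1} The map $v^+$, with values in $\fq_i^+$, is a $U$-submersion at $z$.
\item\label{T.2} If $v\in\fq_i^-\setminus\{0\}$, there is a linear map $p\colon\fq_i^0\to\RR^\kappa$ such that $(v^+,p\circ v^0)$ is a $U$-submersion at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$, and write $\pi,\pi^0,\pi^+$ for the orthogonal projections onto $\fq,\fq^0,\fq^+$. Given $w\in\fg^+$ and small $s$, we have
\[
\exp(v)\exp(sw)=\gamma(s)\exp(v(s)),
\]
where $\gamma(s)\in H$, $\gamma(0)=e$ and $v(s)=v(z\exp sw)$. Put $Dw=v'(0)$. Multiplying on the right by $\exp(-v)$ and differentiating at $s=0$ gives
\[
e^{\ad v}w=\gamma'(0)+J_vDw,\qquad\text{where }J_v=\sum_{j\ge0}\frac{(\ad v)^j}{(j+1)!}.
\]
As $\gamma'(0)\in\fh$, it follows that $Dw=(\pi J_v|_\fq)^{-1}\pi e^{\ad v}w$. Therefore
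\begin{align*}
Dw&=w+O(|v||w|)&&\text{for }w\in\fq^+,\\
Dw&=\pi[v,w]+O(|v|^2|w|)&&\text{for }w\in\fh^+.
\end{align*}
For small $v$, the first line shows that $\pi^+D|_{\fq^+}$ is invertible, which proves \eqref{T.1}.

The two lines also show that the kernel of $\pi^+D$ is a graph $\{w+Sw\mid w\in\fh^+\}$, where $S\colon\fh^+\to\fq^+$ has norm $O(|v|)$. Since $\pi^0$ vanishes on $\fq^+$,
\[
\pi^0D(w+Sw)=\pi^0[v,w]+O(|v|^2|w|)\qquad(w\in\fh^+).
\]
Now let $v\in\fq^-\setminus\{0\}$, and assume $\kappa\ge1$, since otherwise \eqref{T.2} reduces to \eqref{T.1}. Under the identification $\fq^0\cong\fg^0/\fh^0$, the map $w\mapsto\pi^0[v,w]$ is $\beta_v$. It has rank at least $\kappa$ and is linear in $v$. By compactness of the unit sphere of $\fq^-$, its $\kappa$th largest singular value is at least $c|v|$. So for small $v$, the restriction of $\pi^0D$ to $\ker(\pi^+D)$ has rank at least $\kappa$. Any $p$ that maps the image of this restriction onto $\RR^\kappa$ satisfies \eqref{T.2}.
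\end{proof}

We convert submersions into volume estimates as follows.

\begin{lemma}\label{lem:submersion}
Let $s>0$, and let $\Phi$ be a smooth vector-valued map on an open subset of $X$.
\begin{enumerate}
\item\label{S.1} If $\Phi$ is a $U$-submersion at each point of a compact set $Q$, there is $C$ such that for all $x\in X$ and all Borel sets $R$,
\[
\vol_U\{u\in B(s)\mid xu\in Q,\ \Phi(xu)\in R\}\le C\Leb(R).
\]
\item\label{S.2} If $\Phi$ is a $U$-submersion at $z_0$, and $Q$ is a neighborhood of $z_0$, there are $c>0$ and neighborhoods $O$ of $z_0$ and $R_0$ of $\Phi(z_0)$ such that for all $x\in O$ and all Borel $R\subset R_0$,
\[
\vol_U\{u\in B(s)\mid xu\in Q,\ \Phi(xu)\in R\}\ge c\Leb(R).
\]
\end{enumerate}
\end{lemma}

Fix $0<r\le1$ with $2r\le r_1$ and $4\Lambda r<r_0$, and let
\[
V=\{z\mid\|v(z)\|\le r\}.
\]
The map $v$ is smooth and vanishes exactly on $Y$. Hence $\dist(z,Y)$ is comparable to $\|v(z)\|$ on $\{\|v\|\le2r\}$, and it is bounded below outside $V$. Next, choose $\rho>0$ so small that $B(s)B(s)\subset B(3s)$ for all $s\le\rho$, and that
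\begin{equation}\label{eqn:rho}
\|v(z\exp\xi)-v(z)\|\le\frac r{4\Lambda}\cdot\frac{|\xi|}\rho\qquad\text{for }z\in V\text{ and }|\xi|\le\rho.
\end{equation}
Put $B=B(\rho)$. A set of the form $g\tau^{-n}(B)$, with $g\in U$, is a \emph{tile of length $n$} with center $g$.

\begin{lemma}\label{lem:shadow}
Let $0\le k\le n$, suppose that $T^jz\in V$ for $0\le j\le k$, and let $z'\in z\tau^{-n}(B)$. Then for $0\le j\le k$ we have $v(T^jz')=L^jv(z')$ and
\[
\|L^jv(z')-L^jv(z)\|\le\frac r{4\Lambda}\lambda^{j-n}.
\]
\end{lemma}

\begin{proof}
We have $T^jz'\in(T^jz)B(\rho\lambda^{j-n})$, so \eqref{eqn:rho} gives this bound for $\|v(T^jz')-v(T^jz)\|$. In particular $\|v(T^jz')\|\le2r$, and \eqref{eqn:linear} applies along both orbit segments.
\end{proof}

\subsection{Covering numbers}

For $E\subset X$ and $n\ge1$, let $N_n(E)$ be the least integer such that, for every $x\in X$, the set $\{u\in B\mid xu\in E\}$ can be covered by $N_n(E)$ tiles of length $n$.

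\begin{lemma}\label{lem:cover}
Let $E,E'\subset X$ be Borel sets and let $n,n'\ge1$. Then
\begin{enumerate}
\item\label{C.1} $N_{n+n'}(E\cap T^{-n}E')\le N_n(E)N_{n'}(E')$;
\item\label{C.2} $\vol(E)\le e^{-nh(X)}N_n(E)$;
\item\label{C.3} if $E\tau^{-n}(B)\subset E'$, then
\[
N_n(E)\le Ce^{nh(X)}\sup_{x\in X}\vol_U\{u\in B(3\rho)\mid xu\in E'\}.
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

We will show that $P(-tf)\le h(Y)$ for large $t$. By the variational principle, this gives \eqref{eqn:main} with $C=t$.

\medskip
\emph{\textbf{Step 1: A single visit to $V$.}}
For $n\ge1$ and $\delta>0$, let
\begin{align*}
E_n&=\{z\mid T^jz\in V\text{ for }0\le j<n\},\\
E_{n,\delta}&=\{z\in E_n\mid T^{-1}z\notin V,\ |v^0(z)|\le\delta\}.
\end{align*}

\begin{proposition}\label{prop:visit}
We have
\[
N_n(E_n)\le Ce^{nh(Y)}\quad\text{and}\quad N_n(E_{n,\delta})\le Ce^{nh(Y)}(\delta+\lambda^{-n})^\kappa.
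\]
\end{proposition}

\begin{proof}
It suffices to treat the part of each set that lies near one component $Y_i$. Let $z\in E_n$ and $z'\in z\tau^{-n}(B)$. By Lemma \ref{lem:shadow}, $\|v(z')\|\le2r$, and $v^+(z')$ belongs to the set
\[
R_n=\{w\in\fq_i^+\mid|L^{n-1}w|\le2r\}.
\]
As $\log\det L|_{\fq_i^+}=h(X)-h(Y_i)$, we have $\Leb(R_n)\le Ce^{-n(h(X)-h(Y))}$. The first bound now follows from Lemmas \ref{lem:transverse}\eqref{T.1}, \ref{lem:submersion}\eqref{S.1} and \ref{lem:cover}\eqref{C.3}.

Now let $z\in E_{n,\delta}$, and put $\delta'=\delta+\lambda^{-n}$. Since $T^{-1}z\notin V$, equation \eqref{eqn:linear} gives $\|L^{-1}v(z)\|>r$. The map $L^{-1}$ does not expand $\fq_i^0$ or $\fq_i^+$, so $|v^-(z)|>r/\Lambda$. By Lemma \ref{lem:shadow}, every $z'\in z\tau^{-n}(B)$ satisfies
\begin{equation}\label{eqn:entering}
\frac r{2\Lambda}\le|v^-(z')|\le2r,\qquad|v^0(z')|\le\delta',\qquad v^+(z')\in R_n.
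\end{equation}
In particular $|v^+(z')|\le2\lambda\delta'$. Consider the compact set
\[
K=\Big\{y\exp v\ \Big|\ y\in Y_i,\ v\in\fq_i^-,\ \frac r{2\Lambda}\le|v|\le2r\Big\}.
\]
By Lemma \ref{lem:transverse}\eqref{T.2}, some neighborhood of $K$ is covered by finitely many compact sets $Q_j$, on each of which a map $(v^+,p_j\circ v^0)$ is a $U$-submersion. There is $\eta>0$ such that, if $\delta'\le\eta$, then every point satisfying \eqref{eqn:entering} lies in some $Q_j$. The value of $(v^+,p_j\circ v^0)$ at such a point lies in the product of $R_n$ with the ball of radius $C\delta'$ about $0$ in $\RR^\kappa$. Lemmas \ref{lem:submersion}\eqref{S.1} and \ref{lem:cover}\eqref{C.3} then give the second bound. If $\delta'>\eta$, the second bound follows from the first.
\end{proof}

\emph{\textbf{Step 2: Itineraries.}}
Fix $N\ge1$. Given $z\in X$, let $j_1<\dots<j_k$ be the times $j\in[0,N)$ at which $T^jz\notin V$, and put $j_{k+1}=N$. Let $n_0=j_1$, and let $n_i=j_{i+1}-j_i-1$ for $1\le i\le k$. Thus the orbit segment starts with $n_0$ steps in $V$, and continues with $k$ blocks. The $i$th block consists of one step outside $V$ followed by $n_i\ge0$ steps in $V$.

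If $i\ge1$ and $n_i\ge1$, put $z_i=T^{j_i+1}z$ and $p_i=\lfloor n_i|v^0(z_i)|^\alpha\rfloor$. Then
\[
z_i\in E_{n_i,\delta_i},\qquad\text{where }\delta_i=\Big(\frac{p_i+1}{n_i}\Big)^{1/\alpha}.
\]
If $n_i=0$, put $p_i=0$. The \emph{itinerary} of $z$ is the sequence $\omega=((n_i,p_i))_{i=1}^k$, which may be empty. Together with $N$, it determines $n_0$ and all the $j_i$. Let $X_\omega$ be the set of points with itinerary $\omega$.

Put $\theta(0,0)=1$, and $\theta(n,p)=((p+1)/n)^{\kappa/\alpha}$ for $n\ge1$ and $p\ge0$. Note that $\lambda^{-n}\le Cn^{-1/\alpha}$, that $N_1(X)<\infty$, and that $h(Y)\ge0$. So Proposition \ref{prop:visit} and Lemma \ref{lem:cover}\eqref{C.1}--\eqref{C.2} give a constant $C_1$ with
\begin{equation}\label{eqn:vol-omega}
\vol(X_\omega)\le C_1e^{N(h(Y)-h(X))}\prod_{i=1}^kC_1\theta(n_i,p_i).
\end{equation}
There is $c_1>0$ such that $f\ge c_1$ outside $V$ and $f\ge c_1|v^0|^\alpha$ on $V$. By \eqref{eqn:linear}, the offset is constant during each visit to $V$. Therefore
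\begin{equation}\label{eqn:sum-omega}
S_Nf\ge c_1\sum_{i=1}^k(1+p_i)\quad\text{on }X_\omega.
\end{equation}

\emph{\textbf{Step 3: Summing over itineraries.}}
By \ref{A.3} we have $\kappa/\alpha>1$, and so
\[
\Theta:=1+\sum_{n\ge1}n^{-\kappa/\alpha}\sum_{p\ge0}(p+1)^{\kappa/\alpha}e^{-p}<\infty.
\]
Choose $t$ with $tc_1\ge1$ and $C_1\Theta e^{-tc_1}\le\frac12$. We sum over all itineraries, using \eqref{eqn:vol-omega} and \eqref{eqn:sum-omega}, and obtain
\[
\int e^{-tS_Nf}\,d\vol\le C_1e^{N(h(Y)-h(X))}\sum_{k\ge0}\big(C_1\Theta e^{-tc_1}\big)^k\le2C_1e^{N(h(Y)-h(X))}.
\]
Lemma \ref{lem:pressure} now gives $P(-tf)\le h(Y)$, and Theorem \ref{thm:main} is proved. \qed

\subsection{Packing tiles}

For the rest of this section, $Y$ is a single orbit and $\alpha>0$ is arbitrary. Both remaining proofs use orbits that leave $Y$ at a prescribed time. Let
\[
D_n=\{z\in V\mid r/2\le|L^nv^+(z)|\le r,\ |v^0(z)|\le n^{-1/\alpha}\}.
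\]
Since $\fq^+\ne0$,
\begin{equation}\label{eqn:shell}
\Leb\{w\in\fq^+\mid r/2\le|L^nw|\le r\}=ce^{-n(h(X)-h(Y))}.
\end{equation}
Fix $\ell\in\NN$ with $\lambda^\ell>8$.

\begin{lemma}\label{lem:pack}
Let $x\in X$, and put $A_n=\{u\in B\mid xu\in D_n\}$. There are finite sets $F_n\subset A_n$, for $n\in\ell\NN$, such that
\begin{enumerate}
\item\label{P.1} $\#F_n\ge ce^{nh(X)}\vol_U(A_n)$;
\item\label{P.2} the tiles $g\tau^{-n}(B)$, with $n\in\ell\NN$ and $g\in F_n$, are pairwise disjoint subsets of $B(3\rho)$;
\item\label{P.3} $S_nf\le C$ on $xg\tau^{-n}(B)$ for every $g\in F_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_n\subset A_n$ be maximal among the sets whose tiles of length $n$ are pairwise disjoint. These tiles lie in $BB\subset B(3\rho)$, so $F_n$ is finite. By maximality, $A_n$ is covered by the sets $g\tau^{-n}(B(3\rho))$ with $g\in F_n$. This gives \eqref{P.1}.

If $z\in D_n$, then $T^jz\in V$ for $0\le j\le n$. By Lemma \ref{lem:shadow}, every $z'\in z\tau^{-n}(B)$ satisfies $r/4\le|L^nv^+(z')|\le2r$. As $\lambda^\ell>8$, this cannot hold for two different $n\in\ell\NN$, and \eqref{P.2} follows. The same lemma gives
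\[
\|v(T^jz')\|\le r\lambda^{-j}+n^{-1/\alpha}+2r\lambda^{j-n}\qquad(0\le j\le n).
\]
Raising this to the power $\alpha$ and summing over $j$ gives \eqref{P.3}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conformal}}\label{sec:conformal}

Fix $y\in Y$. We first note that $v^0(yu)=0$ for every $u\in B$. Indeed, Lemma \ref{lem:shadow} with $z=T^{-n}y$, $z'=T^{-n}(yu)$ and $k=n$ gives $|v^0(yu)|=|v^0(z')|\le r\lambda^{-n}$ for all $n$.

The map $v^+$ is a $U$-submersion at $y$. So Lemma \ref{lem:submersion}\eqref{S.2} and \eqref{eqn:shell} show that the sets $A_n$ associated to $x=y$ satisfy $\vol_U(A_n)\ge ce^{-n(h(X)-h(Y))}$ for large $n$. Lemma \ref{lem:pack} then gives sets $F_n$ with $\#F_n\ge ce^{nh(Y)}$ for all large $n\in\ell\NN$.

Suppose that a conformal family satisfies \eqref{eqn:lower}, and let $b=\inf_x\mu_x(xB)>0$. For $g\in F_n$, the map $T^n$ sends $A=yg\tau^{-n}(B)$ onto $zB$, where $z=T^n(yg)$. By \eqref{eqn:conformal}, the hypotheses on $\ph$, and Lemma \ref{lem:pack}\eqref{P.3},
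\[
b\le\mu_z(zB)=\int_Ae^{nP(\ph)-S_n\ph}\,d\mu_y\le e^{nh(Y)+tC}\mu_y(A).
\]
Thus, for each large $n\in\ell\NN$, the tiles of length $n$ have total $\mu_y$-measure at least $bce^{-tC}$. All these tiles are disjoint, so $\mu_y(yB(3\rho))=\infty$. This is impossible for a Radon measure. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Fix $t>0$ and $\alpha\ge\kappa$.

\medskip
\emph{\textbf{Step 1: Returning to $Y$ with a small offset.}}
Choose $z_0=y\exp v$ with $y\in Y$, $v\in\fq^-$ and $|v|=r/2$. Since $\kappa=\dim\fq^0$, the map $p$ in Lemma \ref{lem:transverse}\eqref{T.2} is an isomorphism. So $(v^+,v^0)$ is a $U$-submersion at $z_0$, where its value is $0$. By Lemma \ref{lem:submersion}\eqref{S.2} and \eqref{eqn:shell}, there are a neighborhood $O$ of $z_0$ and $n_1\in\NN$ such that
\begin{equation}\label{eqn:An}
\vol_U\{u\in B\mid x'u\in D_n\}\ge ce^{-n(h(X)-h(Y))}n^{-\kappa/\alpha}
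\end{equation}
for all $x'\in O$ and $n\ge n_1$.

By Lemma \ref{lem:dense}, we can fix $k$ such that $\tau^{-k}B(3\rho)\subset B(\rho/3)$, and such that every $x\in X$ has some $u\in B(\rho/3)$ with $x'=T^k(xu)\in O$. Apply Lemma \ref{lem:pack} at $x'$, and map the resulting tiles by $g\mapsto u\tau^{-k}(g)$. For every $x\in X$, this gives a family of pairwise disjoint tiles contained in $B$. By \eqref{eqn:An}, for each $n\in\ell\NN$ with $n\ge n_1$, at least $ce^{nh(Y)}n^{-\kappa/\alpha}$ of them have length $k+n$. If $W$ is one of these tiles, then $S_{k+n}f\le C_2$ on $xW$, where $C_2$ is independent of $x$ and $n$.

Write $|W|$ for the length of a tile. Since $\kappa/\alpha\le1$, the sum of $n^{-\kappa/\alpha}$ over these $n$ diverges. So there is $N_*$ such that, for every $x$, the tiles of length at most $N_*$ form a family $\mathcal W(x)$ with
\begin{equation}\label{eqn:supercritical}
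\sum_{W\in\mathcal W(x)}e^{-|W|h(Y)-tC_2}\ge2.
\end{equation}

\emph{\textbf{Step 2: Iteration.}}
Fix $x$, and let $\mathcal W_1=\mathcal W(x)$. To form $\mathcal W_{j+1}$, replace each tile $g\tau^{-N}(B)\in\mathcal W_j$ by the tiles $g\tau^{-N}(W)$ with $W\in\mathcal W(T^N(xg))$. By induction, $\mathcal W_j$ consists of pairwise disjoint tiles in $B$, with lengths between $j$ and $jN_*$. For each $W\in\mathcal W_j$ we have $S_{|W|}f\le jC_2$ on $xW$, and \eqref{eqn:supercritical} gives
\[
\sum_{W\in\mathcal W_j}e^{-|W|h(Y)-jtC_2}\ge2^j.
\]
Hence there is $N\in[j,jN_*]$ such that the centers $g$ of the tiles of length $N$ in $\mathcal W_j$ satisfy
\begin{equation}\label{eqn:centers}
\sum_ge^{-tS_Nf(xg)}\ge\frac{2^j}{jN_*}e^{Nh(Y)}\ge\frac{2^{N/N_*}}{NN_*}e^{Nh(Y)}.
\end{equation}

\emph{\textbf{Step 3: Separation.}}
Since $U$ acts freely and $X$ is compact, there is $\eps>0$ such that $\dist(z,zw)>\eps$ for all $z\in X$ and $w\in B(3\Lambda\rho)\setminus B$. Let $g\ne g'$ be two of the centers in \eqref{eqn:centers}, and let $w=g^{-1}g'\in B(3\rho)$. The two tiles are disjoint, so $\tau^N(w)\notin B$. If $i\in[0,N]$ is the first time at which $\tau^i(w)\notin B$, then $\tau^i(w)\in B(3\Lambda\rho)\setminus B$. Therefore $\dist(T^i(xg),T^i(xg'))>\eps$, and the points $xg$ are $(N+1,\eps)$-separated. Letting $j\to\infty$ in \eqref{eqn:centers} gives
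\[
P(-tf)\ge h(Y)+\frac{\log2}{N_*}>h(Y).
\]
The last assertion of the theorem follows from this, the variational principle, and Theorem \ref{thm:main}. \qed

\section{Applications}\label{sec:apps}

\subsection{Frame flows}\label{sec:frame}

Let $d\ge3$. Let $e_0,\dots,e_d$ be an orthogonal basis of $\RR^{d,1}$, with $\langle e_0,e_0\rangle=-1$ and $\langle e_j,e_j\rangle=1$ for $j\ge1$, and let $G=\SO^0(d,1)$. Identify $g\in G$ with the frame $(ge_1,\dots,ge_d)$ at the point $ge_0$ of hyperbolic space. The oriented frame bundle of $M=\Gamma\backslash\mathbb H^d$ is then $X=\Gamma\backslash G$. Put $\ell_\pm=e_0\pm e_1$. The frame flow is $x\mapsto xa_s$, where $a_s\ell_\pm=e^{\pm s}\ell_\pm$ and $a_s$ fixes $e_2,\dots,e_d$. Its time-one map $T$ is affine, with $L=\Ad(a_{-1})$.

For vectors $p,q$, define $p\wedge q\in\fg$ by $(p\wedge q)z=\langle q,z\rangle p-\langle p,z\rangle q$. The eigenvalues of $L$ are $e^{-1},1,e$, and
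\[
\fg^\pm=\ell_\mp\wedge\Span(e_2,\dots,e_d),\qquad\fg^0=\RR\,e_0\wedge e_1\oplus\mathfrak{so}(d-1).
\]
So \ref{A.1} holds. The subalgebra generated by $\fg^-$ and $\fg^+$ is an ideal and $\fg$ is simple, so $T$ is accessible. It is mixing by Moore's theorem \cite{Mo}, and its strong foliations are minimal by Lemma \ref{lem:dense}.

\subsubsection{Transverse rank}

Suppose that $M$ contains a closed immersed totally geodesic submanifold of dimension $k$, where $2\le k<d$. Put
\[
E=\Span(e_0,\dots,e_k),\qquad F=\Span(e_{k+1},\dots,e_d),
\]
and let $H=\SO^0(k,1)\times\SO(d-k)$ be the identity component of the stabilizer of $E$. Choose $y\in X$ whose first $k$ vectors are tangent to the submanifold. Then $Y_0=yH$ is compact. Since $a_s\in H$, it is a homogeneous invariant submanifold. We have $\fh^\pm=\ell_\mp\wedge\Span(e_2,\dots,e_k)$, so $Y_0$ is proper and $h(Y_0)=k-1$.

Every $v\in\fg^-\setminus\fh^-$ is congruent modulo $\fh^-$ to $\ell_+\wedge q$ for some non-zero $q\in F$, so we may assume that $v=\ell_+\wedge q$. Let $w=\ell_-\wedge p\in\fh^+$. Then $[v,w]\in\fg^0$. We have $wq=0$, $vq=|q|^2\ell_+$ and $w\ell_+=2p$, and hence
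\[
[v,w]q=-2|q|^2p\in E.
\]
Elements of $\fh$ preserve $F$, so $[v,w]\notin\fh$ when $p\ne0$. Thus $\beta_v$ is injective, and
\begin{equation}\label{eqn:frame-rank}
\kappa(Y_0)=k-1,\qquad\text{while}\quad\dim(\fg^0/\fh^0)=(k-1)(d-k).
\end{equation}

\subsubsection{Equilibrium states}

Apply Theorem \ref{thm:general} with any $\alpha<k-1$, choosing $\alpha=2$ if $k\ge4$. Each of the $m$ translates carries an ergodic MME, so the potential has at least $m$ ergodic equilibrium states.

Suppose now that $k=d-1$, so that $H=\SO^0(d-1,1)$. By the arguments above, $T|_{Y_0}$ is itself a center isometry with minimal strong foliations. A $C^2$ map with these properties has a unique MME, by \cite[Theorem A]{CRH} for the zero potential. So there are exactly $m$ ergodic equilibrium states, namely the Haar measures on the translates, and each has entropy $d-2$. They are flow-invariant, because $\exp\fg^0$ commutes with the flow. Hence they are also the ergodic equilibrium states for the flow. This proves case (1) of Theorem \ref{thm:examples}, and Theorem \ref{thm:further}\eqref{F.1}.

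\begin{remark}
When $k=d-1$, Theorem \ref{thm:sharp} and \eqref{eqn:frame-rank} show that \eqref{eqn:main} holds for $Y_0$ exactly when $\alpha<d-2$. If a $C^2$ potential attains its maximum at every point of $Y_0$, then it is bounded below by $\max\ph-t\dist(\cdot,Y_0)^2$ for some $t$. For $d=3,4$ it therefore has no equilibrium state supported on $Y_0$. In this sense, the bound $d\ge5$ in Theorem \ref{thm:examples} is optimal for our construction.
\end{remark}

\subsubsection{Arithmetic examples}

Identify $G$ with the identity component of the orthogonal group of the form $-\sqrt2x_0^2+x_1^2+\dots+x_d^2$. Let $\Gamma$ be a torsion-free subgroup of finite index in the group of its points over $\ZZ[\sqrt2]$. The Galois conjugate of the form is definite, so $\Gamma$ is a cocompact lattice \cite{BHC}. For the same reason, $\Gamma$ meets the subgroup $H_k=\SO^0(k,1)$ that fixes $F$ pointwise in a cocompact lattice. So $M$ contains closed immersed totally geodesic submanifolds of every dimension $2\le k<d$.

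Let $d\ge6$ and $k=d-2$, and take $Y_0=\Gamma\backslash\Gamma H$, so that $\kappa(Y_0)\ge3$. This manifold is the union of the compact $H_k$-orbits $\Gamma\backslash\Gamma H_kg$ with $g\in\SO(2)$. They have codimension one in $Y_0$, so there are uncountably many of them. The Haar measure on each is flow-invariant and ergodic, with entropy $k-1=h(Y_0)$. Theorem \ref{thm:general} with $m=1$ and $\alpha=2$ now gives the first statement of Theorem \ref{thm:further}\eqref{F.2}.

\subsubsection{Time changes}

Let $k=d-1\ge4$, and take $Y$ and $\psi$ from Theorem \ref{thm:general}. By Theorem \ref{thm:main}, there is $C$ with $h(\mu)\le h(Y)+C\int\psi\,d\mu$ for all invariant $\mu$. Fix $b>C/h(Y)$, and divide the generator of the frame flow by $1+b\psi$. The ergodic measures of the new flow are the normalizations of $(1+b\psi)\mu$, where $\mu$ is ergodic for the frame flow. By Abramov's formula \cite{Ab}, the entropy of such a measure is
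\[
\frac{h(\mu)}{1+b\int\psi\,d\mu}\le\frac{h(Y)+C\int\psi\,d\mu}{1+b\int\psi\,d\mu}\le h(Y).
\]
Equality holds throughout if and only if $\mu(Y)=1$ and $h(\mu)=h(Y)$, that is, if and only if $\mu$ is one of the $m$ Haar measures. This proves Theorem \ref{thm:further}\eqref{F.3}.

\subsection{Nilmanifold automorphisms}\label{sec:nil}

Let $s\ge1$, and let $\omega$ be the determinant form on $\RR^2$. Give $G=(\RR^2)^s\times\RR^2\times\RR^s$ the product
\[
(x,y,z)(x',y',z')=\big(x+x',\ y+y',\ z+z'+(\omega(x_j,y'))_{j=1}^s\big).
\]
The integer points form a cocompact lattice $\Gamma$, and $X_s=\Gamma\backslash G$ is a nilmanifold of dimension $3s+2$. Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with unstable and stable eigenvectors $e^+$ and $e^-$. Since $A$ preserves $\omega$, the formula
\[
\tau(x,y,z)=\big((Ax_j)_j,\ Ay,\ z\big)
\]
defines an automorphism of $G$ that preserves $\Gamma$. The induced map $T$ satisfies \ref{A.1}, and $\fg^0$ is the center $\RR^s$. The map induced on the maximal toral factor $\TT^{2s+2}$ is hyperbolic, so $T$ is mixing by Parry's theorem \cite{Pa}. Its strong foliations are minimal by Lemma \ref{lem:dense}.

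Let $H=\{(x,0,0)\}$ and $Y_0=\Gamma\backslash\Gamma H$. Then $Y_0$ is a torus $\TT^{2s}$ on which $T$ acts by $A\times\dots\times A$. So $T|_{Y_0}$ has a unique MME, and it has positive entropy. Modulo $\fh^-$, a vector in $\fg^-\setminus\fh^-$ has the form $v=(0,ae^-,0)$ with $a\ne0$. For $w=((b_je^+)_j,0,0)\in\fh^+$ we have
\[
[v,w]=\big(0,\ 0,\ -a\,\omega(e^+,e^-)(b_j)_j\big).
\]
Thus $\beta_v$ is an isomorphism onto $\fg^0$. This shows that $T$ is accessible, and that
\[
\kappa(Y_0)=s=\dim(\fg^0/\fh^0).
\]
Theorem \ref{thm:general} with $s=3$ and $\alpha=2$ gives case (2) of Theorem \ref{thm:examples}. With $s=1$ and $\alpha<1$, it gives the same conclusions for a H\"older potential on the $5$-dimensional Heisenberg manifold $X_1$.

Finally, take $s=4$, and enlarge $H$ by the last coordinate axis of the center. The orbit $Y_0$ becomes $\TT^8\times\TT$, and $T$ acts trivially on the second factor. The formula for $[v,w]$ now gives $\kappa(Y_0)=3$. Each torus $\TT^8\times\{\theta\}$ carries an ergodic MME of $T|_{Y_0}$. So Theorem \ref{thm:general} with $m=1$ and $\alpha=2$ gives the second statement of Theorem \ref{thm:further}\eqref{F.2}.

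\section{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:pressure}]
Fix a small $\eps>0$, and let $\eta(\eps)$ be the modulus of continuity of $\ph$. The Bowen ball of length $N$ and radius $\eps$ about $x$ contains $x\exp\xi$ whenever $|\xi^-|$, $|\xi^0|$ and $|L^N\xi^+|$ are all less than $\eps/2$. So its volume is at least $c_\eps e^{-Nh(X)}$, where $c_\eps>0$ is independent of $x$ and $N$. The Bowen balls about the points of an $(N,2\eps)$-separated set $E$ are disjoint, and therefore
\[
\sum_{x\in E}e^{S_N\ph(x)}\le c_\eps^{-1}e^{N(h(X)+\eta(\eps))}\int e^{S_N\ph}\,d\vol.
\]
Let $N\to\infty$, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Let $D=\{\exp\xi\mid\xi\in\fg^-\oplus\fg^0,\ |\xi|<\eps\}$. Choose $\eps>0$ and a non-empty open set $O'$ such that $O'D\subset O$. The set $B(s)D$ is a neighborhood of the identity in $G$, so $xB(s)D$ contains a ball about $x$ whose radius does not depend on $x$. By mixing and compactness, for all large $k$ the image under $T^k$ of every such ball meets $O'$. Thus $T^k(xu)\tau^k(g)\in O'$ for some $u\in B(s)$ and $g\in D$. Since $\tau^k(g)\in D=D^{-1}$, we get $T^k(xu)\in O$.

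The leaf $xU$ contains $T^k((T^{-k}x)B(s))$ for every $k$, and so it is dense. For stable leaves, replace $T$ by $T^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:analytic}]
The set $Y$ is a closed analytic submanifold of the compact real-analytic manifold $X$, so its ideal sheaf is coherent. By Grauert's embedding theorem \cite{Gr} and Cartan's Theorem A for real-analytic manifolds \cite{Ca}, every stalk of a coherent analytic sheaf on $X$ is generated by global sections. By compactness, finitely many analytic functions $g_1,\dots,g_J$ on $X$ generate the ideal of $Y$ at every point. Their common zero set is $Y$, and their differentials span the conormal space at each point of $Y$. Take $\psi=\sum_jg_j^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:submersion}]
Suppose that $\Phi$ is a $U$-submersion at $x_0u_0$. Choose a smooth vector-valued map $\Xi$, defined near $u_0$ in $U$, such that $u\mapsto(\Phi(x_0u),\Xi(u))$ is a local diffeomorphism at $u_0$. The inverse function theorem with parameters gives arbitrarily small neighborhoods $O$ of $x_0$ and $\Omega$ of $u_0$ with the following property. For every $x\in O$, the map $u\mapsto(\Phi(xu),\Xi(u))$ is injective on $\Omega$, its Jacobian lies between two fixed positive constants, and its image lies in a fixed bounded set and contains a fixed box about $(\Phi(x_0u_0),\Xi(u_0))$. By a change of variables,
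\[
\vol_U\{u\in\Omega\mid\Phi(xu)\in R\}\le C\Leb(R)
\]
for all Borel $R$. The reverse inequality holds, with a different constant, when $R$ lies in a fixed neighborhood of $\Phi(x_0u_0)$.

Taking $x_0=z_0$ and $u_0=e$ gives \eqref{S.2}. For \eqref{S.1}, cover the compact set $\{(x,u)\in X\times\overline{B(s)}\mid xu\in Q\}$ by finitely many of the products $O\times\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
For \eqref{C.1}, let $u\in B$ with $xu\in E\cap T^{-n}E'$. Then $u=g\tau^{-n}(b)$, where $b\in B$ and $g$ is one of $N_n(E)$ centers determined by $x$. Since $T^n(xg)b=T^n(xu)\in E'$, we have $b\in g'\tau^{-n'}(B)$, where $g'$ is one of $N_{n'}(E')$ centers determined by $T^n(xg)$. So $u$ lies in the tile $g\tau^{-n}(g')\tau^{-(n+n')}(B)$.

For \eqref{C.2}, the invariance of $\vol$ and Fubini's theorem give
\[
\vol(E)\vol_U(B)=\int_X\vol_U\{u\in B\mid xu\in E\}\,d\vol(x)\le N_n(E)e^{-nh(X)}\vol_U(B).
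\]

For \eqref{C.3}, fix $x$ and let $B'=B(\rho/3)$. Choose a maximal subset $F$ of $\{u\in B\mid xu\in E\}$ for which the sets $g\tau^{-n}(B')$, $g\in F$, are pairwise disjoint. Since $B'B'\subset B$, the tiles of length $n$ with centers in $F$ cover $\{u\in B\mid xu\in E\}$. The disjoint sets $g\tau^{-n}(B')$ each have measure $e^{-nh(X)}\vol_U(B')$, and they all lie in $\{u\in B(3\rho)\mid xu\in E'\}$. This gives the required bound on $\#F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} L. M. Abramov, \emph{On the entropy of a flow}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 873--875.

\bibitem{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem{Bo71} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{153} (1971), 401--414.

\bibitem{Bo74} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974), 193--202.

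\bibitem{CRH} P. D. Carrasco and F. Rodriguez Hertz, \emph{Equilibrium states for center isometries}, J. Inst. Math. Jussieu, published online 2023; arXiv:2103.07323.

\bibitem{Ca} H. Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France \textbf{85} (1957), 77--99.

\bibitem{CC} V. Climenhaga and V. Cyr, \emph{Positive entropy equilibrium states}, Israel J. Math. \textbf{232} (2019), 899--920.

\bibitem{CPZ} V. Climenhaga, Ya. Pesin and A. Zelerowicz, \emph{Equilibrium measures for some partially hyperbolic systems}, J. Mod. Dyn. \textbf{16} (2020), 155--205.

\bibitem{DM} S. G. Dani and G. A. Margulis, \emph{Limit distributions of orbits of unipotent flows and values of quadratic forms}, Adv. Soviet Math. \textbf{16}, Part 1 (1993), 91--137.

\bibitem{DGR} L. J. D\'iaz, K. Gelfert and M. Rams, \emph{Rich phase transitions in step skew products}, Nonlinearity \textbf{24} (2011), 3391--3412.

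\bibitem{EKP} M. Einsiedler, S. Kadyrov and A. Pohl, \emph{Escape of mass and entropy for diagonal flows in real rank one situations}, Israel J. Math. \textbf{210} (2015), 245--295.

\bibitem{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. (2) \textbf{68} (1958), 460--472.

\bibitem{Ho} F. Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. \textbf{228} (1977), 223--241.

\bibitem{Ma} G. A. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, Berlin, 2004.

\bibitem{Mo} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem{Pa} W. Parry, \emph{Ergodic properties of affine transformations and flows on nilmanifolds}, Amer. J. Math. \textbf{91} (1969), 757--771.

\bibitem{RRTU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi and R. Ures, \emph{Maximizing measures for partially hyperbolic systems with compact center leaves}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 825--839.

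\bibitem{SV} R. Spatzier and D. Visscher, \emph{Equilibrium measures for certain isometric extensions of Anosov systems}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1154--1167.

\bibitem{Wa} P. Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics 79, Springer, New York, 1982.

\end{thebibliography}

\end{document}
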